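\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ri{\mathrm{i}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Poles and the Spectrum of Colliding\\ Korteweg--de Vries Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Historical Perspective}

In 1965, Zabusky and Kruskal found that solitary waves of the Korteweg--de Vries (KdV) equation,
\begin{equation}
u_t+6uu_x+u_{xxx}=0,
\end{equation}
leave a collision unchanged apart from a translation. This property, reviewed by Hereman, compares $t=-\infty$ with $t=+\infty$. It gives no information on the wave during the collision.

In 1974, Kruskal proposed to follow the collision through the poles of $u$ in the complex $x$-plane. Thickstun (1976) and Bona and Weissler (2009) analyzed this motion for two solitons, where the poles move vertically as well as horizontally. For $N$ solitons with largest wave number $k_1$, Haragus-Courcelle and Sattinger (1998) proved that no pole enters the strip $|\im x|<\pi/(2k_1)$. Hur, McBride, and Remling (2016) give the strip $|\im x|<1/k_1$ for the wider class of reflectionless potentials with spectrum in $[-k_1^2,\infty)$. These strip theorems control only the lowest pole, and they involve only the tallest soliton.

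Other authors split the colliding wave into parts, one for each soliton. Benes, Kasman, and Young (2006) survey the splittings known for $N=2$. Those parts vanish, change sign, or exchange mass, and they are not built from translates of the solitary waves.

The present article proves sharp inequalities for all the poles, for every $N$ and every time. They show that the solution is an exact average of configurations in which the poles of the free solitons are merely translated. They also determine the exact envelope of its Fourier spectrum. For $N=2$, the solution is shown to be an average of linear superpositions of its two solitary waves.

\section{Solitary wave and multisoliton solution}

The solitary wave $S_k(x-4k^2t)$ has the profile
\begin{equation}
\label{column}
S_k(x)=2k^2\sech^2 kx=\sum_{l=0}^{\infty}K_{(2l+1)\pi/(2k)}(x),
\qquad K_Y(x)=-4\re\frac{1}{(x-\ri Y)^2}.
\end{equation}
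Thus, a free soliton is a column of double poles, and $K_Y$ is the field of the conjugate pair at heights $\pm Y$. With $\hat f(\xi)=\int f(x)e^{-\ri\xi x}dx$,
\begin{equation}
\label{transforms}
\hat K_Y(\xi)=4\pi|\xi|e^{-Y|\xi|},\qquad
\hat S_k(\xi)=\frac{2\pi\xi}{\sinh(\pi\xi/2k)}.
\end{equation}

The $N$-soliton solution with wave numbers $k_1>\dots>k_N>0$ is
\begin{equation}
u=2(\log\tau)_{xx},\qquad \tau(x)=T(z(x)),\qquad T(z)=\det(I+ZC),
\end{equation}
where $Z=\diag(z_1,\dots,z_N)$ and
\[
z_j(x)=c_je^{2k_jx-8k_j^3t},\qquad c_j>0,\qquad
C_{ij}=\frac{2\sqrt{k_ik_j}}{k_i+k_j}.
\]
The matrix $C$ is positive definite, being the Gram matrix of the functions $\sqrt{2k_j}\,e^{-k_js}$ on $s>0$. Hence, all coefficients of $T$ are positive. Uniformly in $\im x$,
\begin{equation}
\label{ends}
\tau\to1\quad(\re x\to-\infty),\qquad
\frac{\tau}{z_1\cdots z_N}\to\det C\quad(\re x\to+\infty),
\end{equation}
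at an exponential rate.

The poles of $u$ are the zeros of $\tau$. They form conjugate pairs off the real axis, in a vertical strip. At a fixed time, list those in the upper half-plane, with multiplicity, as
\[
\zeta_n=a_n+\ri\beta_n,\qquad \beta_1\le\beta_2\le\cdots.
\]
Likewise, let $Y_1\le Y_2\le\cdots$ list the {\it free heights} $(2l+1)\pi/(2k_j)$, for $1\le j\le N$ and $l\ge0$, with repetitions.

\begin{theorem}
\label{main}
Every $N$-soliton solution has the following properties at every time $t$.
\begin{enumerate}
\item[(a)] For every $r\ge1$,
\[
\beta_1+\dots+\beta_r\ \ge\ Y_1+\dots+Y_r.
\]
\item[(b)] There are probability measures $\nu_m$ on $\R$, depending on $t$, such that
\[
u(x,t)=\sum_{m=1}^\infty\int K_{Y_m}(x-a)\,d\nu_m(a).
\]
\item[(c)] For every real $\xi$,
\[
|\hat u(\xi,t)|\ \le\ \sum_{j=1}^N\frac{2\pi\xi}{\sinh(\pi\xi/2k_j)}.
\]
The inequality is strict if $N\ge2$ and $\xi\ne0$.
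\end{enumerate}
\end{theorem}

The case $r=1$ of (a) is the theorem of Haragus-Courcelle and Sattinger. Section~\ref{properties} shows that (a) and (c) are sharp for every choice of wave numbers.

In (b), each pair of poles receives its own random translation. For two solitons, a whole column can be translated at once.

\begin{theorem}
\label{two}
For every two-soliton solution and every $t$, there are probability measures $\mu_1,\mu_2$ such that
\[
u(\cdot,t)=S_{k_1}*\mu_1+S_{k_2}*\mu_2.
\]
If $k_1\ge2k_2$, then $\mu_2$ can be taken to be a point mass.
\end{theorem}

Thus, when the amplitude ratio is at least four, the small soliton can be split off undeformed throughout the collision.

\section{New Developments}

Moving $x$ off the real axis rotates each $z_j$ by the angle $2k_j\im x$. The proof of Theorem~\ref{main} treats these $N$ angles as independent variables. Write $ze^{\ri\theta}=(z_je^{\ri\theta_j})_j$ and $|\theta|=(|\theta_j|)_j$.

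\subsection*{Rotating the phases}

The first lemma records positivity properties of the determinant. They are of a kind familiar from the theory of stable polynomials (see Borcea and Br\"and\'en).

\begin{lemma}
\label{positivity}
Let $z=re^{\ri\theta}$ with all $r_j>0$.
\begin{enumerate}
\item[(i)] If $\theta\in[0,\pi)^N$, then $T(z)\neq0$. Moreover, the numbers $g_j=\im(z_j\partial_jT/T)$ satisfy $g_j\le0$ whenever $\theta_j=0$.
\item[(ii)] If $\theta\in[-\pi,\pi]^N$, then $|T(re^{\ri\theta})|\le|T(re^{\ri|\theta|})|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\det Z\,\det W$, where
\[
W=Z^{-1}+C=H-\ri D,\qquad D=\diag(r_j^{-1}\sin\theta_j),
\]
and $H$ is real and symmetric.

(i) Here $D\ge0$. If $Wv=0$, then $v^*Dv=0$, so $v_j=0$ whenever $\theta_j>0$. It follows that $0=v^*Wv=v^*Cv+\sum|v_j|^2/r_j$, and so $v=0$. Next,
\[
\frac{z_j\partial_jT}{T}=1-\frac{(W^{-1})_{jj}}{z_j},\qquad
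\frac{W^{-1}-(W^{-1})^*}{2\ri}=(W^{-1})^*DW^{-1}\ge0.
\]
These identities give $g_j\le0$ when $z_j>0$.

(ii) Replacing $\theta$ by $|\theta|$ preserves $H$ and $|\det Z|$, and it changes $D$ into $|D|$. By continuity, assume that $D$ is invertible. Put $J=D|D|^{-1}$ and $M=|D|^{-1/2}H|D|^{-1/2}$. The claim becomes $|\det(M-\ri J)|\le|\det(M-\ri I)|$. The matrix
\[
(M+\ri J)(M-\ri J)=I+M^2+\ri(JM-MJ)
\]
is positive semidefinite. Its complex conjugate is also positive semidefinite and has the same determinant. The average of the two is $I+M^2$. Concavity of $\log\det$ therefore gives
\[
|\det(M-\ri J)|^2\le\det(I+M^2)=|\det(M-\ri I)|^2.\qedhere
\]
\end{proof}

Now define
\[
\Phi(\theta)=\int_\R\log\frac{|T(z(x)e^{\ri\theta})|}{T(z(x))}\,dx.
\]
The integrand is nonpositive because $T$ has positive coefficients.

\begin{lemma}
\label{phase}
For every $\theta\in(-\pi,\pi)^N$,
\[
\Phi(\theta)\le-\sum_{j=1}^N\frac{\theta_j^2}{4k_j}.
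\]
\end{lemma}

\begin{proof}
By Lemma~\ref{positivity}(ii), it suffices to take $\theta\in[0,\pi)^N$. Then $T(z(x)e^{\ri\theta})$ has no zeros on $\R$. The integrand and the functions $g_j(x)$ decay exponentially, locally uniformly in $\theta$. So $\Phi$ is smooth, and
\[
\frac{\partial\Phi}{\partial\theta_j}=-\int_\R g_j\,dx.
\]

The sum $\sum_j2k_jg_j$ is the $x$-derivative of $\arg T(z(x)e^{\ri\theta})$. By the limits in (\ref{ends}), which also hold after rotating the $z_j$, its integral equals $\sum\theta_j$ modulo $2\pi$. This integral is continuous in $\theta$ and vanishes at $\theta=0$. Hence,
\begin{equation}
\label{winding}
\sum_j2k_j\int_\R g_j\,dx=\sum_j\theta_j.
\end{equation}

Lower the angles along the path $\theta_j(s)=(\theta_j-2k_js)_+$, $s\ge0$, so that each angle stops when it reaches zero. The stopped angles have $g_j\le0$. With (\ref{winding}), this gives, for all but finitely many $s$,
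\[
\frac{d}{ds}\Phi(\theta(s))=\sum_{\theta_j(s)>0}2k_j\int_\R g_j\,dx\ \ge\ \sum_j\theta_j(s).
\]
Integrate in $s$, using $\Phi(0)=0$ and $\int_0^\infty\theta_j(s)\,ds=\theta_j^2/(4k_j)$.
\end{proof}

\subsection*{Counting the poles}

The next step is the Jensen--Littlewood formula for a strip. Let $f(y)=\int_\R\log|\tau(x+\ri y)/\tau(x)|\,dx$. This function is continuous, and $f(0)=0$. If $y$ is not one of the $\beta_n$, then $-f'(y)$ is the increment of $\arg\tau$ along the line $\im x=y$. The argument principle and (\ref{ends}) give
\[
f'(y)=2\pi\,\#\{n:\beta_n<y\}-2y\sum_jk_j.
\]
Let $\theta_j(y)\in[-\pi,\pi]$ be $2k_jy$ reduced modulo $2\pi$. Then $f(y)=\Phi(\theta(y))$, and integration yields
\begin{equation}
\label{jensen}
2\pi\sum_n(y-\beta_n)_+=y^2\sum_jk_j+\Phi(\theta(y)).
\end{equation}

For a single soliton, (\ref{jensen}) with $y<\pi/(2k)$ shows that $\Phi(\theta)=-\theta^2/(4k)$ on $(-\pi,\pi)$. Apply (\ref{jensen}) to each free soliton, add the results, and subtract (\ref{jensen}) for $\tau$. By Lemma~\ref{phase},
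\begin{equation}
\label{defect}
\begin{split}
\Delta(y)&:=\sum_m(y-Y_m)_+-\sum_n(y-\beta_n)_+\\
&\phantom{:}=-\frac1{2\pi}\Big(\Phi(\theta(y))+\sum_j\frac{\theta_j(y)^2}{4k_j}\Big)\ \ge\ 0
\end{split}
\end{equation}
whenever all $|\theta_j(y)|<\pi$. By continuity, $\Delta(y)\ge0$ for all $y\ge0$.

Dirichlet's approximation theorem provides a sequence $y_p\to\infty$ with $\theta(y_p)\to0$. The function $\Phi$ is continuous at $0$, since $W$ has a positive definite real part when all $|\theta_j|<\pi/2$. Therefore,
\begin{equation}
\label{recurrence}
\Delta(y_p)\to0.
\end{equation}
In particular, $\tau$ has infinitely many zeros.

Part (a) of Theorem~\ref{main} follows by taking $y=Y_r$ in (\ref{defect}):
\[
\sum_{n\le r}(y-\beta_n)\le\sum_n(y-\beta_n)_+\le\sum_m(y-Y_m)_+=\sum_{m\le r}(y-Y_m).
\]
As a consequence, $\beta_r\ge(Y_1+\dots+Y_r)/r$ grows at least linearly in $r$.

\subsection*{The Fourier spectrum}

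The function $\tau$ is entire of order one, so Hadamard's factorization gives
\begin{equation}
\label{hadamard}
u(x)=\sum_nK_{\beta_n}(x-a_n).
\end{equation}
The series converges in $L^2$ because $\|K_Y\|_2$ is proportional to $Y^{-3/2}$. Thus, for $\xi\ne0$,
\[
\hat u(\xi)=4\pi|\xi|\sum_ne^{-\beta_n|\xi|-\ri\xi a_n}.
\]
Since $e^{-\beta|\xi|}=\xi^2\int_0^\infty e^{-y|\xi|}(y-\beta)_+\,dy$, it follows from (\ref{column}) and (\ref{transforms}) that
\begin{equation}
\label{gap}
\sum_j\hat S_{k_j}(\xi)-|\hat u(\xi)|\ \ge\ 4\pi|\xi|^3\int_0^\infty e^{-y|\xi|}\Delta(y)\,dy\ \ge\ 0.
\end{equation}
This proves the inequality in (c), which extends to $\xi=0$ by continuity.

For strictness, let $N\ge2$. By (a), $\tau$ has no zeros with $0<\im x<Y_1=\pi/(2k_1)$. On the line $\im x=Y_1$, one has $\theta_1=\pi$ and $0<\theta_j<\pi$ for $j\ge2$. There, $Wv=0$ forces $v_j=0$ for $j\ge2$. The second row then reads $C_{21}v_1=0$, so $v=0$. Hence,
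\begin{equation}
\label{strictstrip}
\beta_1>Y_1.
\end{equation}
So $\Delta(y)>0$ for $y$ slightly above $Y_1$, and the integral in (\ref{gap}) is positive.

\subsection*{Sweeping the poles to their free heights}

Part (b) uses a standard fact about weak majorization (see Marshall, Olkin, and Arnold). If two increasing $r$-tuples satisfy $\sum_{n\le l}\beta_n\ge\sum_{n\le l}Y_n$ for all $l\le r$, then some doubly stochastic $r\times r$ matrix $P$ satisfies $\sum_mP_{nm}Y_m\le\beta_n$ for all $n\le r$.

Take an entrywise limit of these matrices along a subsequence $r\to\infty$. No mass escapes from a row, since the columns $m>M$ carry at most $\beta_n/Y_{M+1}$ in row $n$. The limit $P$ is nonnegative and satisfies
\[
\sum_mP_{nm}=1,\qquad b_n:=\sum_mP_{nm}Y_m\le\beta_n,\qquad d_m:=1-\sum_nP_{nm}\ge0.
\]
By convexity, $(y-\beta_n)_+\le\sum_mP_{nm}(y-Y_m)_+$. Summing over $n$ gives
\[
\Delta(y)\ge\sum_md_m(y-Y_m)_+.
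\]
In view of (\ref{recurrence}), every $d_m$ vanishes. So the columns of $P$ also sum to one.

Fix $n$, start a planar Brownian motion at $\zeta_n$, and run it until its height is $b_n$. Then apply Skorokhod's embedding. The law $(P_{nm})_m$ is a mixture of laws on at most two indices, each with mean height $b_n$. Choose one of these laws at random, and stop the motion when it first reaches one of the corresponding heights. The motion ends at height $Y_m$, with label $m$, with probability $P_{nm}$. Let $\nu_{nm}$ be the distribution of its real part on that event, a measure of mass $P_{nm}$.

Until it stops, the path stays in the half-plane $\im\zeta\ge Y_1$. For real $x$, the function $\zeta\mapsto-4\re(x-\zeta)^{-2}$ is bounded and harmonic there. Optional stopping gives
\[
K_{\beta_n}(x-a_n)=\sum_m(K_{Y_m}*\nu_{nm})(x).
\]
Insert this in (\ref{hadamard}) and set $\nu_m=\sum_n\nu_{nm}$, which has mass one. The double series converges absolutely because $|K_Y|\le4/Y^2$. This proves (b) and completes the proof of Theorem~\ref{main}.

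\section{Two solitons}

To prove Theorem~\ref{two}, fix $t$, then scale and translate $x$ so that $2k_1=1$ and $z_1=e^x$. Put
\[
\gamma=k_2/k_1,\qquad \theta=\pi\gamma,\qquad
A=\Big(\frac{1-\gamma}{1+\gamma}\Big)^2,\qquad z_2=ce^{\gamma x}.
\]
Then $\tau=1+z_1+z_2+Az_1z_2$. With $q=e^x$,
\[
\tau(x)=(1+q)(1+F),\qquad \tau(x+\ri\pi)=(1-q)(1+e^{\ri\theta}R),
\]
where
\[
F=z_2\Big(A+\frac{1-A}{1+q}\Big),\qquad R=z_2\Big(A+\frac{1-A}{1-q}\Big).
\]
Differentiation gives
\begin{equation}
\label{Rprime}
R'=\gamma R+z_2\frac{(1-A)q}{(1-q)^2}.
\end{equation}

Let $w=\tau'/\tau$ and $w_\gamma(x)=\gamma/(1+e^{-\gamma x})$, so that $u=2w'$ and $S_{\gamma/2}=2w_\gamma'$. On the line $\im x=\pi$, the imaginary parts of $w$ and $w_\gamma$ are
\[
\rho(x)=\frac{R'\sin\theta}{1+2R\cos\theta+R^2},\qquad
\rho_0(x)=\frac{\gamma\sin\theta}{2\cosh\gamma x+2\cos\theta}.
\]
It is enough to find a finitely supported probability measure $\mu_2$ with
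\begin{equation}
\label{goal}
\rho\ge\rho_0*\mu_2.
\end{equation}
Both sides are continuous, so finitely many $x$ may be ignored when proving (\ref{goal}).

Indeed, suppose that (\ref{goal}) holds. By (\ref{strictstrip}), $v=w-w_\gamma*\mu_2$ is holomorphic and bounded on the closed strip $0\le\im x\le\pi$. It is real on $\R$, and it tends uniformly to $0$ on the left and to $1$ on the right. The measure $d\mu_1(a)=\pi^{-1}\im v(a+\ri\pi)\,da$ is nonnegative by (\ref{goal}), and it has mass one by Cauchy's theorem. Since $\pi^{-1}\im w_1$ is the Poisson kernel for the upper edge of the strip, $v-w_1*\mu_1$ has zero imaginary part. It is therefore constant, and differentiation gives Theorem~\ref{two}.

\subsection*{The case $\gamma\le1/2$}

Since $1/\gamma\ge2$, equation (\ref{Rprime}) gives
\[
\frac{R'}{\gamma}\ge z_2\Big(A+(1-A)\frac{1+q}{(1-q)^2}\Big).
\]
The right side is at least $F$. By the Cauchy--Schwarz inequality, its product with $F$ is at least $R^2$. As $\cos\theta\ge0$,
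\[
\rho\ge\frac{\gamma\sin\theta\,\max(F,R^2/F)}{1+2|R|\cos\theta+R^2}
\ge\frac{\gamma\sin\theta}{F^{-1}+2\cos\theta+F}.
\]
The second inequality is checked separately for $|R|\le F$ and $|R|\ge F$. Furthermore,
\[
(\log F)'=\gamma-\frac{(1-A)q}{(1+q)(1+Aq)}\in[0,\gamma],
\]
because the fraction has the maximum $(1-\sqrt A)/(1+\sqrt A)=\gamma$. Choose $a$ with $F(a)=1$. Then $|\log F(x)|\le\gamma|x-a|$, and so $\rho(x)\ge\rho_0(x-a)$. This is (\ref{goal}) with $\mu_2=\delta_a$.

\subsection*{The case $\gamma>1/2$}

By (\ref{Rprime}), $R'\ge\gamma z_2\big(A+(1-A)(1-q)^{-2}\big)>0$. So $R$ increases from $0$ to $+\infty$ on $x<0$, and from $-\infty$ to $+\infty$ on $x>0$. The equation $R=1$ has exactly two real roots $x_1,x_2$. Put $p_i=\gamma/R'(x_i)>0$.

Continue $R$ to $x+\ri\eta$, with $0<\eta\le\pi/\gamma<2\pi$. The factor $A+(1-A)/(1-e^{x+\ri\eta})$ has its argument in $[0,\pi-\eta]$ if $\eta\le\pi$, and in $(\pi-\eta,0)$ if $\eta>\pi$. Adding $\arg z_2=\gamma\eta$ shows that $0<\arg R<\pi$ in both cases. The second case uses $(1-\gamma)\eta<\pi$, which holds because $\gamma>1/2$.

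Consequently, $G=1/(1-R)$ has positive imaginary part for these $\eta$. Its only poles in the closed strip $0\le\eta\le\pi/\gamma$ are $x_1$ and $x_2$. They cancel in
\[
E(x)=G(x)-\sum_{i=1}^2\frac{p_i}{1-e^{\gamma(x-x_i)}},
\]
so $E$ is holomorphic and bounded on that strip. Its imaginary part is zero on the lower edge and positive on the upper edge. By the maximum principle, $\im E\ge0$, and thus $E'\ge0$ on $\R$. The limits $E(-\infty)=1-p_1-p_2$ and $E(+\infty)=0$ then show that $p_1+p_2\ge1$.

Set
\[
\mu_2=\frac{p_1\delta_{x_1}+p_2\delta_{x_2}}{p_1+p_2},\qquad
\sigma(x)=\frac1{4\sinh^2(\gamma x/2)}.
\]
The inequalities $E'\ge0$ and $p_1+p_2\ge1$ give $G'/\gamma\ge\sigma*\mu_2$.

Finally, let $B=2+2\cos\theta>0$ and $h(s)=s/(1+Bs)$. The function $h$ is increasing and concave for $s\ge0$, and $\rho_0=\gamma\sin\theta\,h(\sigma)$. From $R\le R'/\gamma$, $G'=R'/(1-R)^2$, and Jensen's inequality,
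\[
\rho=\frac{R'\sin\theta}{(1-R)^2+BR}
\ge\gamma\sin\theta\,h(G'/\gamma)
\ge\gamma\sin\theta\,h(\sigma*\mu_2)
\ge\rho_0*\mu_2.
\]
This proves (\ref{goal}) and completes the proof of Theorem~\ref{two}.

\section{Properties and Applications}
\label{properties}

{\it Sharpness.} As $t\to+\infty$, the function $\tau(x+4k_j^2t)$, divided by the $z_i$ with $i>j$, converges locally uniformly in the complex plane. The limit is a constant multiple of $1+e^{2k_j(x-x_j^+)}$, and the positions $x_j^+$ can be prescribed freely through the $c_j$. Hurwitz's theorem gives $\limsup\beta_n\le Y_n$. Together with (a), this shows that $\beta_n\to Y_n$ for every $n$. So each inequality in (a) is sharp for every solution.

Since $\log\tau$ is convex, $u\ge0$. Also, $\int u\,dx=4\sum k_j$, so the $N$ limiting solitons carry all the mass. The convergence to their sum therefore holds in $L^1$, and
\[
\hat u(\xi,t)=\sum_j\hat S_{k_j}(\xi)\,e^{-\ri\xi(4k_j^2t+x_j^+)}+o(1).
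\]
If all $x_j^+=0$, Dirichlet's theorem yields
\begin{equation}
\label{envelope}
\sup_t|\hat u(\xi,t)|=\sum_j\hat S_{k_j}(\xi)\qquad\text{for every }\xi.
\end{equation}
By Kronecker's theorem, (\ref{envelope}) holds for all $c_j$ when the numbers $k_1^2-k_j^2$, $j\ge2$, are rationally independent. This includes every two-soliton solution.

The sums in (a) cannot be replaced by the termwise bounds $\beta_n\ge Y_n$. For $k_1=2$ and $k_2=1$, the profile $6\sech^2x$ has $\tau=(1+e^{2x})^3$. Its first three heights all equal $\pi/2$, whereas the free heights are $\pi/4$, $\pi/2$, and $3\pi/4$.

\medskip

{\it Bounds on derivatives.} Let $n\ge1$ and $1\le p\le\infty$. Put $s=n+2-1/p$ and $\lambda=\sum_{l\ge0}(2l+1)^{-s}$, so that $\lambda\le\pi^2/8<2$. The norm $\|\partial^nK_Y\|_p$ is proportional to $Y^{-s}$. Hence, (b) and (\ref{column}) give
\[
\|\partial_x^nu\|_p\le\lambda\sum_j\|\partial^nK_{\pi/(2k_j)}\|_p,\qquad
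\|\partial^nS_k\|_p\ge(2-\lambda)\|\partial^nK_{\pi/(2k)}\|_p.
\]
Therefore, at all times,
\begin{equation}
\label{norms}
\|\partial_x^nu(\cdot,t)\|_p\le\frac{\lambda}{2-\lambda}\sum_j\|\partial^nS_{k_j}\|_p.
\end{equation}
The constant is $1+O(3^{-n})$, independently of $N$ and of the wave numbers. For $p=1$, the limit $t\to\infty$ shows that no constant below $1$ is possible. For $N=2$, Theorem~\ref{two} gives (\ref{norms}) with the constant $1$.

\medskip

{\it Scope.} Time enters the proofs of both theorems only through the positive numbers $c_je^{-8k_j^3t}$. The theorems thus apply equally to the multisolitons of all higher KdV flows, and to all reflectionless potentials with finitely many bound states.

Theorem~\ref{two} is proved here only for $N=2$. Whether every $N$-soliton has the form $\sum_jS_{k_j}*\mu_j$ with probability measures $\mu_j$ is left open. For general $N$, Theorem~\ref{main}(b) gives this representation pole by pole.

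\section*{Further Reading}

\noindent
Benes N., Kasman A., and Young K.,
On decompositions of the KdV 2-soliton,
J.\ Nonlinear Sci.\ 16, 179--200, 2006; arXiv:nlin/0602036.

\smallskip\noindent
Bona J.\ L.\ and Weissler F.\ B.,
Pole dynamics of interacting solitons and blowup of complex-valued solutions of KdV,
Nonlinearity 22, 311--349, 2009.

\smallskip\noindent
Borcea J.\ and Br\"and\'en P.,
Applications of stable polynomials to mixed determinants,
Duke Math.\ J.\ 143, 205--223, 2008.

\smallskip\noindent
Haragus-Courcelle M.\ and Sattinger D.\ H.,
Inversion of the linearized Korteweg--de Vries equation at the multi-soliton solutions,
Z.\ Angew.\ Math.\ Phys.\ 49, 436--459, 1998; arXiv:solv-int/9808014.

\smallskip\noindent
Hereman W.\ A.,
The Korteweg--de Vries Equation, arXiv preprint, August 2013.

\smallskip\noindent
Hur I., McBride M., and Remling C.,
The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators,
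Trans.\ Amer.\ Math.\ Soc.\ 368, 1251--1270, 2016; arXiv:1401.7704.

\smallskip\noindent
Kruskal M.\ D.,
The Korteweg--de Vries equation and related evolution equations,
in Nonlinear Wave Motion, AMS, Providence, RI, 1974.

\smallskip\noindent
Marshall A.\ W., Olkin I., and Arnold B.\ C.,
Inequalities: Theory of Majorization and Its Applications, 2nd ed.,
Springer, New York, 2011.

\smallskip\noindent
Skorokhod A.\ V.,
Studies in the Theory of Random Processes,
Addison-Wesley, Reading, MA, 1965.

\smallskip\noindent
Thickstun W.\ R.,
A system of particles equivalent to solitons,
J.\ Math.\ Anal.\ Appl.\ 55, 335--346, 1976.

\smallskip\noindent
Zabusky N.\ J.\ and Kruskal M.\ D.,
Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states,
Phys.\ Rev.\ Lett.\ 15, 240--243, 1965.

\end{document}
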